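\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,stmaryrd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\renewcommand{\phi}{\varphi}
\newcommand{\Nat}{\mathbb N}
\newcommand{\LJ}{\mathsf{LJ}}
\newcommand{\muLJ}{\mu\LJ}
\newcommand{\cmuLJ}{\mathsf C\muLJ}
\newcommand{\muPA}{\mu\mathsf{PA}}
\newcommand{\PSCA}{\Pi^1_2\text{-}\mathsf{CA}_0}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\seq}{\Rightarrow}
\newcommand{\id}{\mathsf{id}}
\newcommand{\cut}{\mathsf{cut}}
\newcommand{\iter}{\mathsf{it}}
\newcommand{\coit}{\mathsf{coit}}
\newcommand{\inj}{\mathrm{in}}
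\newcommand{\val}{\mathrm{val}}
\newcommand{\lfp}{\mathrm{lfp}\,}
\newcommand{\red}{\rightsquigarrow}
\newcommand{\ev}{\mathrel{\triangleright}}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\pos}[1]{\langle #1\rangle}
\newcommand{\rul}[3]{{\scriptstyle #1}\,\dfrac{#2}{#3}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}

\title[Parity games and (circular) proofs with fixed points]
{Parity games and the computational expressivity of (circular) proofs
with fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Curzi and Das showed that the calculus $\muLJ$, intuitionistic logic with
least and greatest positive fixed points, and its circular version $\cmuLJ$
both represent exactly the provably recursive functions of $\PSCA$. We give a
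simpler proof. For the upper bound we let closed proofs be the positions of a
parity game, and derive totality from positional determinacy. This needs no
ordinals, no reverse mathematics of the Knaster--Tarski theorem and no
reduction to a negative fragment. For the lower bound we realise classical
arithmetic with fixed points directly by derivations. Like the original proof,
the lower bound starts from M\"ollerfeld's conservativity theorem.
\end{abstract}

\maketitle

\section{Introduction}

\emph{Fixed points} give a uniform account of (co)inductive data. A proof
system can compute with them in two ways: through explicit rules for
(co)iteration, or through \emph{circular} proofs, which merely unfold fixed
points and are subject to a global condition on infinite branches.
Clairambault's calculus $\muLJ$ \cite{Cla09,Cla13} is of the first kind, and
$\cmuLJ$ is its counterpart of the second kind. Their expressivity was
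determined by Curzi and Das.

\begin{theorem}[\cite{CD25}]\label{thm:main}
For a (possibly partial) function $f:\Nat^k\to\Nat$ the following are
equivalent:
\begin{enumerate}
\item[(a)] $f$ is representable in $\muLJ$;
\item[(b)] $f$ is representable in $\cmuLJ$;
\item[(c)] $f$ is total and provably recursive in $\PSCA$.
\end{enumerate}
\end{theorem}

Their upper bound translates circular proofs into a negative fragment, extends
this to a calculus of infinite terms, and proves totality by assigning tuples
of ordinals to formulas. To carry this out in $\PSCA$ they develop a theory of
approximants for $\Delta^1_2$ operators. Their lower bound passes through two
intuitionistic theories and a typed term calculus. It is natural to ask:

\begin{question}
How much of this apparatus does Theorem~\ref{thm:main} require?
\end{question}

We give a proof that uses none of it.

\subsection{Outline and contribution}
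We establish the following cycle of inclusions between classes of functions:
\[
\muLJ\ \xrightarrow{\ (1)\ }\ \cmuLJ\ \xrightarrow{\ (2)\ }\ \PSCA
\ \xrightarrow{\ (3)\ }\ \muPA\ \xrightarrow{\ (4)\ }\ \muLJ .
\]
Throughout we compute with the proofs themselves, by a call-by-name strategy
for cut-reduction (Section~\ref{sec:systems}).

(1) replaces (co)iteration by cycles (Section~\ref{sec:translation}). A routine
denotational semantics shows that this preserves outputs, and that outputs are
unique.

(2) is the main simplification (Theorem~\ref{thm:totality}). Two players
dispute the totality of a closed proof in a parity game. If a circular proof
were not total, a winning strategy would trace a branch all of whose threads
follow that strategy. But a progressing thread is a lost play. The strong
axioms of $\PSCA$ are used only to prove positional determinacy, in a single
lemma that does not mention types.

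(3) is M\"ollerfeld's theorem \cite{Mol02} on Peano arithmetic with fixed
points, $\muPA$. We take it as a black box, exactly as \cite{CD25} does. Every
other result that we quote is textbook material, and we use no lemma of
\cite{CD25}.

(4) is a single realisability interpretation of the classical theory
(Theorem~\ref{thm:lower}). Its realisers are already derivations of $\muLJ$,
so nothing has to be translated back.

\subsection{Related work}
The shape of the cycle is taken from \cite{CD25}, which builds on
\cite{Sim17,Das20,Das21,KPP21}. So is the plan of refuting non-totality along
a branch, an idea going back to the modal $\mu$-calculus \cite{NW96}. Curzi and
Melgaard \cite{CM26} reuse the approximants of \cite{CD25} for cyclic $\muPA$,
and Curzi and Leigh \cite{CL26} extend its totality argument to cut
elimination in linear logic.

Parity games have been used to interpret fixed point types by Santocanale
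\cite{San02}, Clairambault \cite{Cla09} and Hyvernat \cite{Hyv19}. An exchange
of roles at implications is familiar from evaluation games, see e.g.\
\cite{Pac26}. Positional determinacy \cite{EJ91,Zie98} was proved in $\PSCA$,
for each fixed number of priorities, by Ko{\l}odziejczyk and Michalewski
\cite{KM16}. We include a proof along their lines. What appears to be new is a
game on closed proofs that turns this fact into the upper bound.

The circular functors in (1) are of the kind used in linear logic
\cite{BDS16,Dou17}. The interpretation (4) combines known ideas: reducibility
for positive fixed points \cite{Men91}, realisability with uniform quantifiers
\cite{BT21,CD25}, negative translation of fixed points \cite{Tup04},
Friedman's trick \cite{Fri78} and Krivine's treatment of inequations
\cite{Kri09}.

\subsection{Notation}
The letter $\kappa$ ranges over $\mu,\nu$. We write $\mathsf r(P,Q)$ for the
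proof with last rule $\mathsf r$ and immediate subproofs $P,Q$. Exchange is
left implicit, as are weakening and contraction in displayed proofs. Something
\emph{recurs} if it occurs infinitely often. A function is \emph{provably
recursive} in a theory if its graph is defined by a $\Sigma^0_1$ formula
$\phi(\vec x,y)$ such that the theory proves $\forall\vec x\exists y\,\phi$.

\section{Simple types with fixed points: systems $\muLJ$ and $\cmuLJ$}
\label{sec:systems}

\subsection{The sequent calculi}
\emph{Types} are generated by
\[
\sigma,\tau::=X\mid 1\mid\sigma+\tau\mid\sigma\times\tau\mid\sigma\to\tau
\mid\mu X\sigma\mid\nu X\sigma .
\]
In $\kappa X\sigma$ the variable $X$ must be \emph{positive} in $\sigma$: each
free occurrence lies to the left of an even number of arrows. \emph{Negative}
is defined likewise with `odd'. Both systems have the following rules:
\begin{gather*}
\rul{\id}{}{\sigma\seq\sigma}\qquad
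\rul{\cut}{\Gamma\seq\sigma\quad\Delta,\sigma\seq\tau}{\Gamma,\Delta\seq\tau}\qquad
\rul{\mathsf w}{\Gamma\seq\tau}{\Gamma,\sigma\seq\tau}\qquad
\rul{\mathsf c}{\Gamma,\sigma,\sigma\seq\tau}{\Gamma,\sigma\seq\tau}\\[1ex]
\rul{1_r}{}{\seq1}\qquad
\rul{1_l}{\Gamma\seq\tau}{\Gamma,1\seq\tau}\qquad
\rul{\to_r}{\Gamma,\rho\seq\sigma}{\Gamma\seq\rho\to\sigma}\qquad
\rul{\to_l}{\Gamma\seq\rho\quad\Delta,\sigma\seq\tau}
 {\Gamma,\Delta,\rho\to\sigma\seq\tau}\\[1ex]
\rul{\times_r}{\Gamma\seq\sigma_0\quad\Delta\seq\sigma_1}
 {\Gamma,\Delta\seq\sigma_0\times\sigma_1}\qquad
\rul{\times_l}{\Gamma,\sigma_0,\sigma_1\seq\tau}
 {\Gamma,\sigma_0\times\sigma_1\seq\tau}\qquad
\rul{+^i_r}{\Gamma\seq\sigma_i}{\Gamma\seq\sigma_0+\sigma_1}\\[1ex]
\rul{+_l}{\Gamma,\sigma_0\seq\tau\quad\Gamma,\sigma_1\seq\tau}
 {\Gamma,\sigma_0+\sigma_1\seq\tau}\qquad
\rul{\mu_r}{\Gamma\seq\sigma(\mu X\sigma)}{\Gamma\seq\mu X\sigma}\qquad
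\rul{\nu_l}{\Gamma,\sigma(\nu X\sigma)\seq\tau}{\Gamma,\nu X\sigma\seq\tau}
\end{gather*}
The \emph{derivations} of $\muLJ$ are finite trees, which may also use
\[
\rul{\mu_l}{\Gamma,\sigma(\rho)\seq\rho\quad\Delta,\rho\seq\tau}
 {\Gamma,\Delta,\mu X\sigma\seq\tau}\qquad
\rul{\nu_r}{\Gamma\seq\rho\quad\Delta,\rho\seq\sigma(\rho)}
 {\Gamma,\Delta\seq\nu X\sigma}.
\]
We put $\iter P:=\mu_l(P,\id)$ and $\coit P:=\nu_r(\id,P)$.
\emph{Coderivations} are possibly infinite trees, which instead may use
\[
\rul{\mu'_l}{\Gamma,\sigma(\mu X\sigma)\seq\tau}{\Gamma,\mu X\sigma\seq\tau}\qquad
\rul{\nu'_r}{\Gamma\seq\sigma(\nu X\sigma)}{\Gamma\seq\nu X\sigma}.
\]
The rules with a subscript $l$ or $r$ are \emph{left} or \emph{right} rules,
and the formula they introduce is \emph{principal}.

\begin{definition}[Circular system]
A formula in a premiss is an \emph{immediate ancestor} of a formula in the
conclusion if it is a copy of it, or an auxiliary formula from which it is
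introduced. A cut formula is an ancestor of nothing. A \emph{thread} is a path
of immediate ancestry. It is \emph{progressing} if it is principal infinitely
often and its smallest recurring principal formula, in the subformula order,
is a $\mu$-formula on the left or a $\nu$-formula on the right. $\cmuLJ$
consists of the coderivations that have finitely many distinct
sub-coderivations and a progressing thread along each infinite branch.
\end{definition}

\begin{definition}[Functors]\label{def:functor}
Let $P:\Gamma,\tau\seq\tau'$ be a derivation. We define
$\sigma(P):\Gamma,\sigma(\tau)\seq\sigma(\tau')$ for $\sigma$ positive in $X$,
and $\sigma(P):\Gamma,\sigma(\tau')\seq\sigma(\tau)$ for $\sigma$ negative in
$X$. If $X$ is not free in $\sigma$, then $\sigma(P)$ is a weakened
identity.\footnote{In \cite{CD25} this clause is displayed for $1$ and for
parameters $Y\neq X$, and reaches compound types by substitution for
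parameters. We use it whenever $X$ is not free, as in \cite{Bae12}, so that
functors commute with such substitutions.} Otherwise:
\begin{align*}
X(P)&=P, &
(\sigma_0\times\sigma_1)(P)&={\times_r}({\times_l}\sigma_0(P),{\times_l}\sigma_1(P)),\\
(\mu Y\sigma)(P)&=\iter(\mu_r\,\sigma(P)), &
(\sigma_0+\sigma_1)(P)&={+_l}({+^0_r}\sigma_0(P),{+^1_r}\sigma_1(P)),\\
(\nu Y\sigma)(P)&=\coit(\nu_l\,\sigma(P)), &
(\sigma_0\to\sigma_1)(P)&={\to_r}({\to_l}(\sigma_0(P),\sigma_1(P))).
\end{align*}
In the clause for $\mu$ (resp.\ $\nu$), the parameter $Y$ of $\sigma(P)$ is
instantiated by the fixed point on the right (resp.\ left) of the conclusion.
\end{definition}

\subsection{Computing with (co)derivations}
\emph{Cut-reduction} $\red$ may be applied to any subproof. It includes the
usual steps of $\LJ$: the key cases, the reduction of a cut against an
identity, weakening or contraction, and the commutation of a cut above another
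inference, which may itself be a cut. The key cases for fixed points in
$\muLJ$ are
\begin{align*}
\cut(\mu_rR,\mu_l(P,Q))&\red\cut(\cut(\cut(R,\sigma(\iter P)),P),Q),\\
\cut(\nu_r(P,Q),\nu_lR)&\red\cut(P,\cut(Q,\cut(\sigma(\coit Q),R))).
\end{align*}
For coderivations, both $\cut(\mu_rP,\mu'_lQ)$ and $\cut(\nu'_rP,\nu_lQ)$
reduce to $\cut(P,Q)$.

A \emph{closure} of type $\tau$ is a finite expression $P[s_1,\dots,s_k]$,
where $P:\sigma_1,\dots,\sigma_k\seq\tau$ and each $s_i$ is a closure of type
$\sigma_i$. It stands for the proof of $\seq\tau$ obtained by cutting the
$s_i$ against $P$. Commutations allow us to reorder these cuts freely.

\begin{definition}[Representability]
Let $N:=\mu X(1+X)$, with \emph{numerals} $\num0:=\mu_r({+^0_r}1_r)$ and
$\num{n+1}:=\mu_r({+^1_r}\num n)$. A proof $P:N,\dots,N\seq N$
\emph{represents} $f$ if $P[\num{\vec n}]\red^*\num{f(\vec n)}$ whenever
$f(\vec n)$ is defined, and otherwise $P[\num{\vec n}]$ reduces to no numeral.
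\end{definition}

A closure $P[\vec s]$ is a \emph{value} if $P$ ends with a right rule. For a
value $v={\to_r}(P)[\vec s]$ we put $v\cdot u:=P[\vec s,u]$. The other values
have \emph{components}:
\[
\begin{array}{ll}
1_r[\,] & \text{has none;}\\
{\times_r}(P,Q)[\vec s,\vec t] & \text{has } P[\vec s]\text{ and }Q[\vec t];\\
{+^i_r}(P)[\vec s],\ \mu_r(P)[\vec s],\ \nu'_r(P)[\vec s] & \text{have }P[\vec s];\\
\nu_r(P,Q)[\vec s,\vec t] & \text{has }\sigma(\coit Q)[\vec t,Q[\vec t,P[\vec s]]].
\end{array}
\]

\begin{definition}[Evaluation]\label{def:eval}
Each closure that is not a value makes one step $\ev$. We put $\id[s]\ev s$
and $\cut(P,Q)[\vec s,\vec t]\ev Q[\vec t,P[\vec s]]$. Exchange, weakening and
contraction pass to their premiss after permuting, deleting or duplicating an
argument. If $L$ ends with a left rule and its principal argument makes a step
$s\ev s'$, then $L[\vec t,s]\ev L[\vec t,s']$. Once that argument is a value
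$v$, with components $\vec v$:
\[
\begin{array}{r@{\ \ev\ }ll}
\mathsf r(Q)[\vec t,v] & Q[\vec t,\vec v]
 & \text{for }\mathsf r\in\{1_l,\times_l,\mu'_l,\nu_l\},\\
{+_l}(Q_0,Q_1)[\vec t,v] & Q_i[\vec t,\vec v]
 & \text{if $v$ ends with }{+^i_r},\\
{\to_l}(P,Q)[\vec s,\vec t,v] & Q[\vec t,v\cdot P[\vec s]],\\
\mu_l(P,Q)[\vec s,\vec t,v] & Q[\vec t,P[\vec s,\sigma(\iter P)[\vec s,\vec v]]].
\end{array}
\]
The \emph{outcome} $\val(t)$ is the value that $t$ reaches, or $\uparrow$ if it
reaches none.
\end{definition}

For $t$ of type $N$ we define $t\Downarrow n$ recursively. Suppose $t$ has a
value, whose component has a value ending with $+^i_r$, whose component is
$u$. Then $t\Downarrow0$ if $i=0$ and $u$ has a value, and $t\Downarrow n+1$
if $i=1$ and $u\Downarrow n$.

\begin{lemma}[Evaluation is cut-reduction]\label{lem:eval}
If $t\Downarrow n$ then $t\red^*\num n$.
\end{lemma}
\begin{proof}
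First, $t\ev t'$ implies $t\red^*t'$. The steps for identity, cut and the
structural rules are the corresponding reductions. For a left rule facing a
value, commute cuts until the left and right rules are the premisses of a
single cut, and apply the key case. Then commute the remaining cuts back
upwards, duplicating their closed premisses at contractions. Second, a value
$\mathsf r(P)[\vec s]$ with $\mathsf r\in\{\mu_r,+^i_r\}$ reduces by
commutations to $\mathsf r(P[\vec s])$, and the only value of type $1$ is
$1_r$. Conclude by induction on $n$.
\end{proof}

\section{From derivations to coderivations}\label{sec:translation}

The main result of this section is:

\begin{proposition}[Translation and uniqueness]\label{prop:translation}
\leavevmode
\begin{enumerate}
\item A derivation or coderivation of $\seq N$ reduces to at most one numeral.
\item Each $\muLJ$-derivation $P:\vec N\seq N$ has a translation
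$P^\circ:\vec N\seq N$ in $\cmuLJ$ such that $P[\num{\vec n}]\red^*\num m$ and
$P^\circ[\num{\vec n}]\red^*\num{m'}$ imply $m=m'$.
\end{enumerate}
\end{proposition}

\subsection{Decomposing (co)iteration}
Unfolding the inner iterators of Definition~\ref{def:functor} would break the
thread of an outer fixed point by a cut. So we use functors that act on all
variables at once. Given coderivations $\vec R$ indexed by finitely many
variables, $\sigma\pos{\vec R}$ is a weakened identity if none of these
variables is free in $\sigma$. Otherwise $Z\pos{\vec R}=R_Z$, the clauses for
$\times,+,\to$ are as before, and
\[
(\kappa Y\sigma)\pos{\vec R}=C\quad\text{where}\quad
C=\kappa_l(\kappa_r(\sigma\pos{\vec R,Y\mapsto C})),
\]
using the unfolding rules. The translation $P^\circ$ commutes with all rules
except:
\begin{align*}
\mu_l(P,Q)^\circ&=\cut(I,Q^\circ)&&\text{where }
 I=\mu'_l(\cut(\sigma\pos{X\mapsto I},P^\circ)),\\
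\nu_r(P,Q)^\circ&=\cut(P^\circ,J)&&\text{where }
 J=\nu'_r(\cut(Q^\circ,\sigma\pos{X\mapsto J})).
\end{align*}

\begin{lemma}[Progress]\label{lem:progress}
$P^\circ$ belongs to $\cmuLJ$.
\end{lemma}
\begin{proof}
$P^\circ$ is a finite graph. As $P$ is finite, an infinite branch eventually
stays within the part added for one $I$ or $J$. Consider $I$, with invariant
$\rho$; the case of $J$ is symmetric. For a subexpression $\theta$ of
$\sigma$, define $\theta^0$ and $\theta^1$ by substituting $X^0:=\mu X\sigma$
and $X^1:=\rho$, and $Y^i:=(\kappa Y\theta')^i$ for each variable $Y$ bound by
an enclosing $\kappa Y\theta'$. The node for $\theta$ proves
$\Gamma,\theta^0\seq\theta^1$ or $\Gamma,\theta^1\seq\theta^0$, according to
the polarity of $\theta$.

The branch walks down the syntax tree of $\mu X\sigma$, jumping back from
variables to their binders. Along it the formulas $\theta^0$ form a thread, and
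so do the $\theta^1$ as long as it avoids $I$. Let $\beta$ be the outermost
binder that recurs. The branch can leave a recurring subexpression $\theta$
below $\beta$ only through a free variable of $\theta$, whose binder is
$\beta$ or lies between $\beta$ and $\theta$. By induction on depth,
$\theta^i$ therefore contains $\beta^i$ as a subformula. If $\beta$ is
$\mu X\sigma$ itself, which is unfolded on the left, the first thread
progresses (here only $i=0$ is needed). Otherwise $\beta^0$ and $\beta^1$ are
fixed points of the same kind unfolded on opposite sides, so one of the two
threads progresses.
\end{proof}

\subsection{A denotational semantics}
Take a pointed cpo
$D\cong[D\to D]\times D\times D\times\{0,1\}_\bot$, which exists by the
standard solution of domain equations \cite{SP82}. Put
\[
\lambda f:=(f,\bot,\bot,\bot),\qquad(a,b):=(\bot,a,b,\bot),\qquad
\inj_ia:=(\bot,a,\bot,i).
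\]
Application and the projections $\pi_0,\pi_1$ read the first three
coordinates. Case distinction on $d$ reads the fourth and passes on $\pi_0d$;
it returns $\bot$ if that coordinate is $\bot$.

A coderivation with $k$ hypotheses denotes a continuous map
$\sem P:D^k\to D$, given by the least solution of the following equations at
its nodes. Identity and structural rules manipulate arguments, and cut is
substitution. The right rules for $\to,\times,+$ are abstraction, pairing and
injection, and the left rules are application, projection and case
distinction. The rule $1_r$ returns $\bot$, the rule $1_l$ ignores its
argument, and unfoldings do nothing. For a derivation we put
$\sem P:=\sem{P^\circ}$.

Given maps $\vec f$ on $D$ indexed by variables, define $\hat\sigma(\vec f)$ to
be the identity if none of those variables is free in $\sigma$. Otherwise,
omitting $\vec f$ where it is unchanged:
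\begin{gather*}
\hat Z=f_Z,\qquad
\widehat{\kappa Y\sigma}=\lfp h.\,\hat\sigma(\vec f,Y\mapsto h),\qquad
\widehat{\sigma_0\to\sigma_1}\,d=\lambda a.\,\hat\sigma_1(d(\hat\sigma_0a)),\\
\widehat{\sigma_0\times\sigma_1}\,d=(\hat\sigma_0(\pi_0d),\hat\sigma_1(\pi_1d)),\qquad
\widehat{\sigma_0+\sigma_1}\,d=\text{case $d$ of }\inj_ia\mapsto\inj_i(\hat\sigma_ia).
\end{gather*}
For fixed arguments in $\Gamma$, this is the denotation of
$\sigma\pos{\vec R}$ when $\vec R$ denotes $\vec f$. Hence
\begin{equation}\label{eq:iter}
\begin{aligned}
\sem{\mu_l(P,Q)}(\vec a,\vec b,d)&=\sem Q(\vec b,h\,d)
 &&\text{for }h=\lfp h.\ \sem P(\vec a,-)\circ\hat\sigma(X\mapsto h),\\
\sem{\nu_r(P,Q)}(\vec a,\vec b)&=h(\sem P\vec a)
 &&\text{for }h=\lfp h.\ \hat\sigma(X\mapsto h)\circ\sem Q(\vec b,-).
\end{aligned}
\end{equation}

\begin{lemma}[Both functors agree]\label{lem:functors}
If $f=\sem P(\vec a,-)$ then
$\sem{\sigma(P)}(\vec a,-)=\hat\sigma(X\mapsto f)$.
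\end{lemma}
\begin{proof}
We first show that
$\hat\sigma(\vec f)\circ\hat\sigma(\vec g)=\hat\sigma(\vec f*\vec g)$, when
each indexing variable is positive or negative in $\sigma$. Here
$(\vec f*\vec g)_Z$ is $f_Z\circ g_Z$ for positive $Z$ and $g_Z\circ f_Z$ for
negative $Z$, a missing map being read as the identity. The claim is trivial if
no variable indexing $\vec f$, or none indexing $\vec g$, is free in $\sigma$.
Otherwise we use induction on $\sigma$, and $\times,+,\to$ are direct
calculations. For $\kappa Y\sigma$, let $h_n,k_n,l_n$ be the Kleene iterates of
the three least fixed points. The inductive hypothesis gives
$h_n\circ k_n=l_n$ by induction on $n$, and we pass to the limit.

The lemma now follows by induction on $\sigma$, for all instantiations of its
parameters; these do not affect $\hat\sigma$. Only the fixed point cases need
comment. By \eqref{eq:iter} and the inductive hypothesis, $(\mu Y\sigma)(P)$
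denotes $\lfp h.\,\hat\sigma(X\mapsto f)\circ\hat\sigma(Y\mapsto h)$, and
$(\nu Y\sigma)(P)$ denotes the same with the two factors exchanged. Both equal
$\lfp h.\,\hat\sigma(X\mapsto f,Y\mapsto h)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:translation}]
In either system, $P\red P'$ implies $\sem{P'}\sqsubseteq\sem P$. All rules are
interpreted monotonically, so it suffices to consider a reduction at the root.
The key cases for $\mu_l$ and $\nu_r$ preserve denotations, by unfolding $h$
once in \eqref{eq:iter} and applying Lemma~\ref{lem:functors}. Every other step
does so by direct calculation, except for commuting a cut above a $+_l$ in its
left premiss. There the reduct returns $\bot$ if the case distinction is
undefined, and the same result otherwise.

So a proof that reduces to $\num m$ has a denotation above $\sem{\num m}$. As
$\sem{\num0}=\inj_0\bot$ and $\sem{\num{n+1}}=\inj_1\sem{\num n}$, distinct
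numerals have no common upper bound. This gives (1). It also gives (2), by
Lemma~\ref{lem:progress} and
$\sem{P[\num{\vec n}]}=\sem{P^\circ[\num{\vec n}]}$.
\end{proof}

\section{Totality of circular proofs}\label{sec:totality}

Fix a $\cmuLJ$-coderivation $P:\vec N\seq N$. In this section closures are
built from the finitely many sub-coderivations of $P$ and from subderivations
of numerals. They are finite objects, so $\val$ is arithmetical and
$\Downarrow$ is $\Sigma^0_1$. The main result of this section is:

\begin{theorem}[Totality]\label{thm:totality}
$\PSCA\vdash\forall\vec n\,\exists m\ P[\num{\vec n}]\Downarrow m$.
\end{theorem}

Besides comprehension, we use that $\PSCA$ proves $\Sigma^1_2$-choice
\cite[Theorem~VII.6.9]{Sim09} and that $\ACA$ proves Ramsey's theorem for pairs
\cite[Section~III.7]{Sim09}.

\subsection{Some reverse mathematics of parity games}
A \emph{parity game} has a countable set of positions and a set of moves
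between them. Each position has an owner, Eve or Adam, and one of finitely many
\emph{priorities} in $\Nat$. The owner chooses the next move, and loses if
there is none; such positions are \emph{terminal}. Eve wins an infinite play
just if its least recurring priority is even. A \emph{strategy} for a player is
always positional: it selects a move at each of that player's non-terminal
positions.

\begin{lemma}[Positional determinacy, cf.\ \cite{KM16}]\label{lem:det}
For each fixed $d$, $\PSCA$ proves the following. If the non-terminal positions
of a game carry at most $d$ priorities, then there are a partition $W_E,W_A$ of
the positions and strategies $g_E,g_A$ such that, for each player $p$, every
play from $W_p$ that follows $g_p$ stays in $W_p$ and is won by $p$.
\end{lemma}
\begin{proof}
By meta-level induction on $d$, the case of no non-terminal positions being
trivial. By symmetry assume that the least priority $q$ of a non-terminal
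position is even. By $\Sigma^1_2$-comprehension, let $W$ be the set of
positions from which Adam has a winning strategy. By $\Sigma^1_2$-choice,
select such a strategy $g_v$ for each $v\in W$.

A position $u$ is in $W$ just if it is reachable from some $v\in W$ by
following $g_v$. Let $\iota(u)$ be the least such $v$, and put
$g(u):=g_{\iota(u)}(u)$. A play from $W$ that follows $g$ stays in $W$, and
$\iota$ never increases along it. So it shares a tail with a play from some $v$
that follows $g_v$, and Adam wins it. Consequently:
\begin{itemize}
\item[$(*)$] at a non-terminal position outside $W$, some move (if it is Eve's)
or every move (if it is Adam's) leads outside $W$.
\end{itemize}

Let $T$ be the set of non-terminal positions outside $W$ of priority $q$. Form
a new game by making $W\cup T$ terminal, with Eve losing on $W$ and Adam losing
on $T$. The inductive hypothesis gives $W'_E\supseteq T$, $W'_A\supseteq W$ and
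strategies $g'_E,g'_A$. From $W'_A$, Adam wins the original game by following
$g'_A$ outside $W$ and $g$ inside it. Thus $W'_A=W$, and $W'_E$ is its
complement.

Let Eve follow $g'_E$ outside $T$ and use $(*)$ in $T$. A resulting play from
$W'_E$ stays in $W'_E$. If it meets $T$ infinitely often, its least recurring
priority is $q$. If not, it has a tail that is a play of the new game following
$g'_E$. In both cases Eve wins.
\end{proof}

\subsection{A game on closures}
List $N$ and the fixed point types occurring in the sequents of $P$ as
$\sigma_1,\dots,\sigma_k$, in order of non-decreasing length. The
\emph{priority} of a type on a \emph{side} $\epsilon\in\{l,r\}$ is:
\begin{itemize}
\item $2i-1$ for $\sigma_i$, if it is a $\mu$-type and $\epsilon=l$, or a
$\nu$-type and $\epsilon=r$;
\item $2i$ for $\sigma_i$ on the other side;
\item $2k+2$ for any other type.
\end{itemize}

\begin{definition}[Totality game]
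The main positions are the pairs $\pos t_\epsilon:=(\val(t),\epsilon)$, for
closures $t$. On side $l$ Eve is the \emph{defender} and Adam the
\emph{attacker}; on side $r$ these roles are exchanged. From $(v,\epsilon)$:
\begin{itemize}
\item If $v={\uparrow}$, the defender has to move and cannot.
\item If $v$ is a value not of arrow type, the attacker chooses a component $u$
of $v$ and moves to $\pos u_\epsilon$. In particular the attacker loses at
type $1$.
\item If $v$ is a value of type $\rho\to\tau$, the attacker chooses a closure
$u$ of type $\rho$ and moves to an auxiliary position $(v,u,\epsilon)$. The
defender then moves either to $\pos{v\cdot u}_\epsilon$ or to
$\pos u_{\bar\epsilon}$, where $\bar\epsilon$ is the other side.
\end{itemize}
For a value $v$, the position $(v,\epsilon)$ has the priority of the type of
$v$ on side $\epsilon$. All other positions have priority $2k+2$.
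\end{definition}

The game is arithmetically definable and has a fixed number of priorities.
Working in $\PSCA$, we take $W_E$ and $g_E$ from Lemma~\ref{lem:det}. The next
lemma is the one place in this section where positivity is needed.

\begin{lemma}[Duality]\label{lem:duality}
For each closure $t$, exactly one of $\pos t_l$ and $\pos t_r$ is in $W_E$.
\end{lemma}
\begin{proof}
Exchanging $l$ and $r$ preserves moves and exchanges owners. It suffices to
show that it also exchanges the winners of plays, since it then exchanges $W_E$
and $W_A$. This is clear for finite plays. In an infinite play some $\sigma_i$
recurs, as types shrink except when a fixed point is unfolded. Take the least
such $i$. We need only show that $\sigma_i$ recurs on just one side.

At a position on side $\epsilon$, say that a positive occurrence of $\sigma_i$
in the current type \emph{faces} $\epsilon$, and that a negative one faces
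$\bar\epsilon$. Start from a position of type $\sigma_i$, on side $\epsilon_0$,
after which no $\sigma_j$ with $j<i$ is visited. We claim that from then on all
occurrences of $\sigma_i$ face $\epsilon_0$. Passing to an immediate subtype
preserves this, because the side changes exactly when we move to the left of an
arrow. Now suppose that $\sigma_j=\kappa Y\theta$, with $j\geq i$, is unfolded
to $\theta(\sigma_j)$. An occurrence of $\sigma_i$ there is too short to
properly contain a substituted copy of $\sigma_j$. So it either lies inside
such a copy or already occurs in $\theta$. As the copies are in positive
position, it faces the same side as an occurrence in $\sigma_j$ did.
\end{proof}

\subsection{Arithmetising progress}
Give each step of a thread the priority of its formula, on its side, if that
formula is principal, and priority $2k+2$ otherwise. Call an infinite thread
\emph{odd} if its least recurring priority is odd. A progressing thread is odd,
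since its smallest recurring principal formula is shorter than the others. The
following is B\"uchi's Ramsey argument \cite{Buc62}; see also \cite{Das20}.

\begin{lemma}[Provable progress]\label{lem:odd}
$\ACA$ proves that every infinite branch of $P$ has an odd thread.
\end{lemma}
\begin{proof}
The \emph{profile} of a nonempty finite path in the graph of $P$ consists of
its two endpoints and a set of triples. The triple $(a,q,b)$ is included if
some thread along the path joins the formula occurrence $a$ at its start to $b$
at its end, with least priority $q$. There are finitely many profiles, and the
profile of a concatenation is computed from those of its parts. So we can list
them all, provably in $\ACA$.

View the profile of a loop as a labelled graph on formula occurrences. The
branch that repeats this loop forever has an odd thread, so this graph has a
closed walk whose least label is odd. That all loop profiles have such a walk
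is a true finite statement, and hence is provable.

Now reason in $\ACA$. By Ramsey's theorem, some tail of a given branch splits
into consecutive loops that all have the same profile. Going round its closed
walk forever, one edge for each loop, yields an odd thread.
\end{proof}

\subsection{Non-total branch construction}
A \emph{counterexample} is a closure $Q[\vec s]$, with $Q$ a sub-coderivation
of $P$, such that every $\pos{s_i}_l$ and also $\pos{Q[\vec s]}_r$ are in
$W_E$. It labels each formula in the conclusion of $Q$ by one of these
positions.

\begin{lemma}[Reflecting counterexamples]\label{lem:reflect}
From a counterexample at $Q$ we can find one at a premiss of $Q$,
arithmetically in $W_E$ and $g_E$, with the following property. An immediate
ancestor of a non-principal formula inherits its label. The label of an
immediate ancestor of the principal formula is the next main position in a play
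that follows $g_E$ from the label of that formula.
\end{lemma}
\begin{proof}
We consider the last rule of $Q$, recalling that evaluation preserves outcomes.
\begin{itemize}
\item It is not $\id$, since $\pos s_l$ and $\pos{\id[s]}_r=\pos s_r$ are not
both in $W_E$, by Lemma~\ref{lem:duality}.
\item For exchange, weakening or contraction, make one evaluation step.
\item For $\cut(Q_0,Q_1)[\vec s,\vec t]$, let $u:=Q_0[\vec s]$. If
$\pos u_r\in W_E$, take $u$. Otherwise $\pos u_l\in W_E$ by
Lemma~\ref{lem:duality}, and we take $Q_1[\vec t,u]$.
\item For a right rule, $Q[\vec s]$ is a value $v$ and Eve is the attacker at
$(v,r)$. If the rule is not $\to_r$, take the component selected by $g_E$. If
it is $\to_r$, then $g_E$ selects some $u$. Both of Adam's replies, $\pos u_l$
and $\pos{v\cdot u}_r$, are in $W_E$, so we take $v\cdot u$.
\item For a left rule, the principal argument has a value $v$, since Eve loses
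at $({\uparrow},l)$. If the rule is not $\to_l$, then Adam may move to any
component of $v$, so all these moves lead into $W_E$. Evaluate until the left
rule has been applied, and take the result.
\item For ${\to_l}(Q_0,Q_1)[\vec s,\vec t,s]$ with $\val(s)=v$, let Adam choose
$u:=Q_0[\vec s]$ at $(v,l)$. If $g_E$ replies $\pos u_r$, take $u$. If it
replies $\pos{v\cdot u}_l$, take $Q_1[\vec t,v\cdot u]$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:totality}]
We reason in $\PSCA$. Suppose there is a counterexample. Iterating
Lemma~\ref{lem:reflect} gives an infinite branch, which has an odd thread by
Lemma~\ref{lem:odd}. The labels at the principal steps of this thread are the
main positions of an infinite play from $W_E$ that follows $g_E$. Its least
recurring priority is odd, so Eve loses it, which is absurd. Thus there is no
counterexample.

For $t$ of type $N$ there is just one play from $\pos t_l$. If it is infinite
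then Eve loses, because $N$ is unfolded on the left forever. So she wins just
if it ends at a value of type $1$, that is, just if $t\Downarrow m$ for some
$m$. In particular each $\pos{\num{n_i}}_l$ is in $W_E$. As $P[\num{\vec n}]$
is not a counterexample, $\pos{P[\num{\vec n}]}_r\notin W_E$. By
Lemma~\ref{lem:duality}, $\pos{P[\num{\vec n}]}_l\in W_E$, as required.
\end{proof}

\section{Realisability with fixed points}\label{sec:real}

In this section closures are built from $\muLJ$-derivations, and we reason in
ordinary mathematics. The main result is:

\begin{theorem}[Lower bound]\label{thm:lower}
Every provably recursive function of $\PSCA$ is representable in $\muLJ$.
\end{theorem}

\subsection{A realisability judgement}
Let $e$ range over number terms, built from variables and symbols for all
primitive recursive functions. A \emph{predicate} $\cA$ of type $\tau$ maps
tuples of numbers to sets of outcomes of type $\tau$, where $\uparrow$ is
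allowed. \emph{Specifications} are generated by
\[
A,B::=\cA(\vec e)\mid X(e)\mid 1\mid A+B\mid A\times B\mid A\to B\mid
\forall xA\mid(\kappa X\lambda xA)(e),
\]
with $X$ positive in $A$ in the last clause. The type $|A|$ is obtained by
erasing the first-order structure and replacing each predicate by its type.

\begin{definition}[Realisers]
A closed specification $A$ denotes a set $\|A\|$ of outcomes of type $|A|$. We
write $t\Vdash A$ for $\val(t)\in\|A\|$.
\begin{itemize}
\item $\|\cA(\vec e)\|$ is $\cA$ applied to the values of $\vec e$, and
$\|\forall xA(x)\|:=\bigcap_n\|A(n)\|$.
\item $\|1\|$, $\|A_0+A_1\|$ and $\|A_0\times A_1\|$ consist of the values whose
components realise the corresponding $A_i$.
\item $\|A\to B\|$ consists of the values $v$ such that $v\cdot u\Vdash B$
whenever $u\Vdash A$.
\item $\mu X\lambda xA$ (resp.\ $\nu X\lambda xA$) denotes the least (resp.\
greatest) predicate $\cA$ of type $\mu X|A|$ (resp.\ $\nu X|A|$) such that each
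$\cA(n)$ is the set of values whose component realises $A(\cA,n)$.
\end{itemize}
A derivation $P:|\Delta|\seq|B|$ \emph{realises} $\Delta\seq B$ if, in every
numerical instance of this sequent, $\vec s\Vdash\Delta$ implies
$P[\vec s]\Vdash B$. A sequent with a realiser is \emph{valid}.
\end{definition}

The fixed points exist because positivity gives monotonicity. Substituting a
specification for a variable has the same effect as substituting the predicate
it denotes. Both facts follow by induction on $A$.

By Definition~\ref{def:eval}, each rule common to $\muLJ$ and $\cmuLJ$ turns
realisers of its premisses into a realiser of its conclusion. The usual rules
for $\forall$ do so without changing the realiser. In particular, valid
sequents are closed under minimal logic.

\subsection{Functoriality and (co)iteration}

\begin{lemma}\label{lem:real-functor}
Let $A(X,x)$, $B(x)$ and $C(x)$ be specifications, let $\sigma(X):=|A|$, and
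suppose that $x$ is not free in $\Delta$.
\begin{enumerate}
\item If $F$ realises $\Delta,B(x)\seq C(x)$, then $\sigma(F)$ realises
$\Delta,A(B,x)\seq A(C,x)$ when $X$ is positive in $A$, and
$\Delta,A(C,x)\seq A(B,x)$ when $X$ is negative in $A$.
\item If $X$ is positive and $P$ realises $\Delta,A(B,x)\seq B(x)$, then
$\iter P$ realises $\Delta,(\mu X\lambda xA)(x)\seq B(x)$.
\item If $X$ is positive and $P$ realises $\Delta,B(x)\seq A(B,x)$, then
$\coit P$ realises $\Delta,B(x)\seq(\nu X\lambda xA)(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may fix values for all other free number variables. We argue by induction on
the size of $A$, counting predicates and terms as atoms.

(1) The cases other than fixed points follow from the closure properties just
noted. Consider $A=(\mu Y\lambda y\,A'(X,Y,y))(e)$ with $X$ positive and $x$
instantiated, and let $\cD$ be the predicate denoted by
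$\mu Y\lambda y\,A'(C,Y,y)$. By (1) for $A'(X,\cD,y)$, the derivation
$\mu_r\,|A'|(F)$ realises $\Delta,A'(B,\cD,y)\seq\cD(y)$. Now apply (2) for
$A'(B,Y,y)$. For $\nu$, let $\cD$ be denoted by $\nu Y\lambda y\,A'(B,Y,y)$.
Then $\nu_l\,|A'|(F)$ realises $\Delta,\cD(y)\seq A'(C,\cD,y)$, and we apply
(3) for $A'(C,Y,y)$. If $X$ is negative, exchange $B$ and $C$.

(2) Let $\cA(n)$ be the set of values $v$ such that
$(\iter P)[\vec s,v]\Vdash B(n)$ for all $\vec s\Vdash\Delta$. Since $\iter P$
first evaluates its last argument, it realises $\Delta,\cA(x)\seq B(x)$. If the
component $u$ of a value $v$ realises $A(\cA,n)$, then by (1) for $A$,
\[
(\iter P)[\vec s,v]\ev^*P[\vec s,\sigma(\iter P)[\vec s,u]]\Vdash B(n).
\]
So $\cA$ is a pre-fixed point, and contains the least one.

(3) Let $\cA(n)$ be the set of values $(\coit P)[\vec s,u]$ with
$\vec s\Vdash\Delta$ and $u\Vdash B(n)$. Then $\coit P$ realises
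$\Delta,B(x)\seq\cA(x)$. Such a value has component
$\sigma(\coit P)[\vec s,P[\vec s,\id[u]]]$, which realises $A(\cA,n)$ by (1)
for $A$. So $\cA$ is a post-fixed point, and is contained in the greatest one.
\end{proof}

\begin{corollary}[Totality of $\muLJ$]\label{cor:mulj-total}
For every $\muLJ$-derivation $P:\vec N\seq N$ and all $\vec n$, there is $m$
with $P[\num{\vec n}]\Downarrow m$.
\end{corollary}
\begin{proof}
Read types as specifications with dummy number arguments, and free type
variables as empty predicates. By induction, every derivation realises its
conclusion. For $\mu_l(P,Q)$, Lemma~\ref{lem:real-functor} shows that
$\sigma(\iter P)$ realises $\Gamma,\sigma(\mu X\sigma)\seq\sigma(\rho)$, and we
apply the evaluation clause for $\mu_l$. For $\nu_r(P,Q)$, it shows that
$\sigma(\coit Q)$ realises $\Delta,\sigma(\rho)\seq\sigma(\nu X\sigma)$, so the
component is as required. Thus $P[\num{\vec n}]\Vdash N$. The values $v$ with
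$v\Downarrow m$ for some $m$ form a pre-fixed point, so they include $\|N\|$.
\end{proof}

Let $\cN(n)$ be the set of values $v$ with $v\Downarrow n$.

\begin{lemma}[Recursion]\label{lem:rec}
If $\Delta\seq B(0)$ and $\Delta,\cN(x),B(x)\seq B(x+1)$ are valid, with $x$
not free in $\Delta$, then so is $\Delta,\cN(x)\seq B(x)$. Moreover
$\cN(x_1),\dots,\cN(x_k)\seq\cN(e)$ is valid for every term $e$ in the
variables $\vec x$.
\end{lemma}
\begin{proof}
The sequents $\seq\cN(0)$ and $\cN(x)\seq\cN(x+1)$ are realised by $\num0$ and
$\mu_r({+^1_r}\id)$. So, replacing $B(x)$ by $\cN(x)\times B(x)$, we may assume
that $P_0$ realises $\Delta\seq B(0)$ and $P_1$ realises
$\Delta,B(x)\seq B(x+1)$. Let $I:=\iter({+_l}(1_lP_0,P_1))$. If $t\Downarrow0$
then $I[\vec s,t]\ev^*P_0[\vec s]$. If $t\Downarrow n+1$ then
$I[\vec s,t]\ev^*P_1[\vec s,I[\vec s,t']]$ for some $t'\Downarrow n$. By
induction on $n$, $I$ is the required realiser. The last claim follows by
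induction on primitive recursive definitions and on terms.
\end{proof}

\subsection{Realising arithmetic with fixed points}
Since $\muPA$ is classical, we may take its formulas to be
\[
\phi,\psi::=e\neq e'\mid X(e)\mid\phi\to\psi\mid\forall x\phi\mid
(\mu X\lambda x\phi)(e)\qquad(X\text{ positive in }\phi).
\]
We put $\bot:=(0\neq0)$, and define negation, equality and the other
connectives as usual. Over minimal logic for $\to$ and $\forall$, the axioms of
$\muPA$ are the following, for all formulas of this language:
\begin{enumerate}
\item[(i)] $\neg\neg\phi\to\phi$;
\item[(ii)] $x=x$, $x+1\neq0$ and the defining equations of the function
symbols;
\item[(iii)] $x=y\to\phi(x)\to\phi(y)$;
\item[(iv)] induction on numbers;
\item[(v)] $\forall x(\phi(M,x)\to M(x))$, where $M=\mu X\lambda x\phi$;
\item[(vi)] $\forall x(\phi(\psi,x)\to\psi(x))\to\forall x(M(x)\to\psi(x))$,
for the same $M$.
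\end{enumerate}
M\"ollerfeld proved that $\PSCA$ is $\Pi^1_1$-conservative over a theory
$\ACA(\mathcal L_\mu)$ whose first-order part is $\muPA$. We need only this
consequence:

\begin{theorem}[M\"ollerfeld \cite{Mol02}]\label{thm:mol}
Every $\Pi^0_2$ theorem of $\PSCA$ is a theorem of $\muPA$.
\end{theorem}

Reserve a number variable $z$ for the intended output, and for specifications
write $\neg A:=A\to\cN(z)$. Let $\cE(m,n,p)$ be $\cN(p)$ if $m=n$, and the set
of all outcomes of type $N$ otherwise. We translate formulas into
specifications by:
\begin{gather*}
(e\neq e')^*:=\cE(e,e',z),\qquad X(e)^*:=X(e),\qquad
(\phi\to\psi)^*:=\phi^*\to\psi^*,\\
(\forall x\phi)^*:=\forall x(\cN(x)\to\phi^*),\qquad
(\mu X\lambda x\phi)(e)^*:=\bigl(\mu X\lambda x\,\neg\neg(\cN(x)\times\phi^*)\bigr)(e).
\end{gather*}
This preserves positivity and commutes with substitution. Also $\bot^*$ has the
same realisers as $\cN(z)$. We may assume that no predicate variable occurs
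free in a proof of an arithmetical formula, by substituting $\bot$ for any that
do.

\begin{proposition}[Soundness]\label{prop:sound}
If $\muPA$ proves an arithmetical formula $\phi(\vec x)$, then
$\cN(x_1),\dots,\cN(x_k)\seq\phi^*$ is valid.
\end{proposition}
\begin{proof}
We show this for every line of the proof, by induction. Minimal logic is sound,
using Lemma~\ref{lem:rec} to instantiate quantifiers and $\num0$ to discharge
hypotheses $\cN(x)$ on variables that no longer occur. We check the axioms.

(i) We show by induction on $\phi$ that $\neg\neg\phi^*\seq\phi^*$ is valid.
For an inequation, the realiser applies its argument to the identity function.
This works in instances where the inequation is false, since $\phi^*$ is then
$\cN(z)$; in the other instances any outcome will do. The cases $\to$ and
$\forall$ hold in minimal logic. For a fixed point write
$M^*=\mu X\lambda xA$. By $\mu_r$, the sequent $A(M^*,x)\seq M^*(x)$ is valid.
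By Lemma~\ref{lem:real-functor}(1) so is $A(A(M^*),x)\seq A(M^*,x)$, and by
part (2) so is $M^*(x)\seq A(M^*,x)$. Thus $M^*(e)$ is equivalent to a
negation, and $\neg\neg\neg B\seq\neg B$ holds in minimal logic.

(ii) A true equation translates to $\cN(z)\to\cN(z)$, which the identity
function realises. Any closure of type $N$ realises a true inequation.

(iii) Application realises $\phi^*(x),\neg\phi^*(y)\seq(x\neq y)^*$, as we see
by distinguishing whether $x=y$. Hence
$(x=y)^*,\phi^*(x)\seq\neg\neg\phi^*(y)$ is valid, and we use (i).

(iv) This is Lemma~\ref{lem:rec}.

(v) From $\cN(x)$ and $\phi^*(M^*,x)$ we get
$\neg\neg(\cN(x)\times\phi^*(M^*,x))$, and then $M^*(x)$ by $\mu_r$.

(vi) Let $\Delta$ be the translated premiss, together with the hypotheses $\cN$
for the parameters. By (i) for $\psi$, the sequent
$\Delta,\neg\neg(\cN(x)\times\phi^*(\psi^*,x))\seq\psi^*(x)$ is valid.
Lemma~\ref{lem:real-functor}(2) gives $\Delta,M^*(x)\seq\psi^*(x)$.
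\end{proof}

\subsection{Putting it all together}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $f$ be provably recursive in $\PSCA$. Let $y$ code an output together with
a witness for the $\Sigma^0_1$ formula defining $f$. We obtain primitive
recursive $g,h$ such that $g(\vec n,y)=0$ implies $h(y)=f(\vec n)$, and such
that $\PSCA$ proves $\forall\vec x\exists y\,g(\vec x,y)=0$. By
Theorem~\ref{thm:mol}, $\muPA\vdash\neg\forall y\,(g(\vec x,y)\neq0)$. By
Proposition~\ref{prop:sound}, some derivation $Q$ realises
\[
\cN(x_1),\dots,\cN(x_k),\ \forall y\bigl(\cN(y)\to\cE(g(\vec x,y),0,z)\bigr)
\ \seq\ \cN(z).
\]
By Lemma~\ref{lem:rec}, some $H$ realises
$\seq\forall y(\cN(y)\to\cN(h(y)))$. Consider the instance $\vec x=\vec n$,
$z=f(\vec n)$. Here $H$ also realises the last hypothesis above: if
$g(\vec n,y)=0$ then $h(y)=z$, and otherwise any outcome will do. So
$\cut(H,Q)[\num{\vec n}]\Downarrow f(\vec n)$. The derivation $\cut(H,Q)$ does
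not depend on $\vec n$, and so represents $f$ by Lemma~\ref{lem:eval}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(a)$\Rightarrow$(b). Let $P$ represent $f$ in $\muLJ$. By
Corollary~\ref{cor:mulj-total} and Lemma~\ref{lem:eval}, $f$ is total. By
Theorem~\ref{thm:totality} and Lemma~\ref{lem:eval}, $P^\circ[\num{\vec n}]$
reduces to a numeral. By Proposition~\ref{prop:translation}(2), that numeral is
$\num{f(\vec n)}$.

(b)$\Rightarrow$(c). Let $P$ represent $f$ in $\cmuLJ$. By
Theorem~\ref{thm:totality}, the $\Sigma^0_1$ formula
$P[\num{\vec x}]\Downarrow y$ is provably total in $\PSCA$. By
Lemma~\ref{lem:eval} and Proposition~\ref{prop:translation}(1), it defines the
graph of $f$.

(c)$\Rightarrow$(a) is Theorem~\ref{thm:lower}.
\end{proof}

\section{Conclusions}

We have reproved the characterisation of Curzi and Das by working directly with
proofs and their cut-reduction. The argument locates the logical strength of
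the upper bound in one principle: totality of a given circular proof follows,
over $\ACA$, from positional determinacy for a number of priorities that can be
read off from the proof. The deep ingredient that remains is M\"ollerfeld's
theorem. It would be interesting to bypass it by interpreting $\PSCA$ directly
in either calculus.

\end{document}
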